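\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Lifting nilpotent contractions by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A lifting problem asks which properties of an element of a quotient
$C^*$-algebra can be kept by a well chosen preimage. This note is
about the following problem of Loring \cite{Loring}.

\begin{problem}\label{problem}
Let $J$ be a closed ideal of a $C^*$-algebra $A$, and let $b\in A/J$
satisfy the relations
\begin{equation}\label{rel}
x^n=0,\qquad \|x\|\le 1 .
\end{equation}
Does some preimage of $b$ in $A$ satisfy them too?
\end{problem}

A $C^*$-algebra is called projective if every $*$-homomorphism from it
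to any quotient $A/J$ lifts to a $*$-homomorphism to $A$. In these
terms the problem asks whether the universal $C^*$-algebra of
(\ref{rel}) is projective.

Without the norm condition, the lift was found by Akemann and Pedersen
\cite{AP} for $n=2$, and by Olsen and Pedersen \cite{OP} for all $n$.
Loring \cite{Loring} obtained nilpotent lifts of norm at most
$\|b\|+\varepsilon$. Shulman \cite{Shulman} answered
Problem~\ref{problem} affirmatively by means of M-ideals. Two more
proofs are due to Loring and Shulman. One uses a lifting theorem for
homogeneous norm relations \cite{LSnil}. The other
\cite[Corollary 3]{LSalg}, the simplest earlier proof known to us,
takes a nilpotent lift and makes it contractive by a similarity, which
comes from their generalized spectral radius formula \cite{LSrad}.

Each of these three proofs begins with the Olsen--Pedersen lift and
then corrects its norm. The correction in \cite{LSrad,LSalg} is short,
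and most of the work lies in producing the lift. For this one passes
to a corona algebra, uses a form of Kasparov's technical theorem to
build a chain of $2n-2$ positive elements that triangularizes $b$,
lifts the chain, and forms a triangular sum.

Our purpose is to solve Problem~\ref{problem} by a single induction on
$n$. It gives nilpotency and the norm bound together, so the
Olsen--Pedersen theorem is a consequence and no correction of the norm
follows. The tools are functional calculus and ordinary approximate
units; neither Kasparov's theorem nor quasicentral approximate units
are needed.

The idea can be seen in Hilbert space. If $b^n=0$ and $p$ is the range
projection of $b$, then $b$ has two columns, $bp$ and $b(1-p)$, and
$(bp)^{n-1}=0$. We lift the first column by induction and complete it
to a row contraction. As long as the range of the result lies under
$p$, the second column has no effect on nilpotency. Section~1 provides
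a substitute for $p$ and the means to complete the row. The induction
is in Section~2.

\section{Multipliers and order}

Let $H$ be a Hilbert space and $I$ a separable $C^*$-subalgebra of
$B(H)$. Then
$$M=\{m\in B(H): mI\subset I,\ Im\subset I\}$$
is a unital $C^*$-algebra containing $I$ as a closed ideal. We write
$\dot m$ for the image of $m$ in $M/I$, and $m\equiv m'$ if
$m-m'\in I$.

The first lemma is the separation ($SAW^*$) property of corona
algebras \cite{SAW,OP}, with an added condition on ranges that will
carry the induction. Constructing a multiplier as the sum of a series
is a standard device; see, for example, \cite{Higson}.

\begin{lemma}\label{sep}
If $u,v\in M$ and $uv\equiv 0$, then there is $e\in M$ with
$0\le e\le 1$ such that
$$ue\equiv 0,\qquad ev\equiv v,\qquad eH\subset\overline{vH}.$$
\end{lemma}

\begin{proof}
Put $p_0=0$ and $p_j=\min(1,4^jvv^*)$ for $j\ge1$. These operators
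increase strongly to the projection $p$ onto $\overline{vH}$, so the
elements $h_j=(p_{j+1}-p_j)^{1/2}$ satisfy $\sum_{j\ge0}h_j^2=p$. As a
function of $vv^*$, each $h_j$ vanishes at $0$, whence $uh_j\in I$.
For $j\ge1$ it also vanishes on $[4^{-j},\infty)$, whence
$\|h_jv\|\le2^{-j}$.

Let $k_0=u^*$, and let $k_1,k_2,\dots$ be dense in $I$. All the
products $h_jk_l$ lie in $I$. From an approximate unit of $I$ choose
elements $0\le i_j\le1$ with
$$\|(1-i_j)h_jk_l\|\le2^{-j}\qquad(0\le l\le j),$$
and set
$$e=\sum_{j\ge0}h_j(1-i_j)h_j .$$
The series converges strongly and $0\le e\le p$, so
$eH\subset\overline{vH}$. The series
$$ek_l=\sum_{j\ge0}h_j(1-i_j)h_jk_l,\qquad
v-ev=(p-e)v=\sum_{j\ge0}h_ji_jh_jv$$
converge in norm and have their terms in $I$. Hence $eu^*\in I$,
$eI\subset I$ and $v-ev\in I$. Taking adjoints gives $ue\in I$ and
$Ie\subset I$; in particular $e\in M$.
\end{proof}

The second lemma is a textbook fact
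\cite[Proposition 1.5.10]{Pedersen}. We include the usual proof for
completeness.

\begin{lemma}\label{order}
If $h,y\in M$, $h\ge0$ and $\dot y\dot y^*\le\dot h$, then there is
$w\equiv y$ with $ww^*\le h$.
\end{lemma}

\begin{proof}
The element $r=h+(yy^*-h)_+$ majorizes both $h$ and $yy^*$, and
$r\equiv h$. For $t>0$ put
$$w_t=h^{1/2}(r+t)^{-1/2}y,\qquad r_t=r(r+t)^{-1/2}.$$
The two majorizations give
$$w_tw_t^*\le h,\qquad \|w_t-w_{t'}\|\le\|r_t-r_{t'}\|,\qquad
\|\dot w_t-\dot y\|\le\|\dot r_t-\dot r^{1/2}\|.$$
Since $\|r_t-r^{1/2}\|\le t^{1/2}$, the norm limit
$w=\lim_{t\to0}w_t$ exists and is as required.
\end{proof}

\section{Projectivity}

We keep the notation of Section~1. As in \cite{OP}, the part of a
projection will be played by several positive contractions, each
acting as a unit on the next.

\begin{theorem}\label{induction}
Let $n\ge1$, and let $x\in M$ satisfy $x^n\equiv0$ and
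$\|\dot x\|\le1$. Then there is $a\equiv x$ with
$$a^n=0,\qquad \|a\|\le1,\qquad aH\subset\overline{xH}.$$
\end{theorem}

\begin{proof}
For $n=1$ take $a=0$. Let $n\ge2$, and let $e$ be given by
Lemma~\ref{sep} for $u=x^{n-1}$ and $v=x$. With
$\chi(t)=\max(0,\min(1,t))$, put
$$c=\chi(3e),\quad g=\chi(3e-1),\quad f=\chi(3e-2),\quad
s=(1-c^2)^{1/2}.$$
Then $cg=g$, $sg=0$ and $gf=f$. As functions of $e$, the elements
$c,g,f$ take the value $0$ at $0$ and $1$ at $1$, so they inherit the
properties of $e$. In particular
$$cx\equiv gx\equiv fx\equiv x,\qquad x^{n-1}c\equiv0,\qquad
gH\subset\overline{xH}.$$

It follows that $fxc\equiv xc$ and
$(fxc)^{n-1}\equiv x^{n-1}c\equiv0$. The induction hypothesis, applied
to $fxc$, gives a contraction $z\equiv xc$ with $z^{n-1}=0$ and
$zH\subset\overline{fH}$. The last condition implies $gz=z$.

Since $zz^*+(xs)(xs)^*\equiv xx^*$ and $\|\dot x\|\le1$,
Lemma~\ref{order} applies with $h=1-zz^*$ and $y=xs$. It gives
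$w\equiv xs$ with $zz^*+ww^*\le1$. Define
$$a=g(zc+ws)=g\begin{pmatrix}z&w\end{pmatrix}
\begin{pmatrix}c\\ s\end{pmatrix}.$$
This is a product of three contractions, so $\|a\|\le1$. Also
$a\equiv gx(c^2+s^2)\equiv x$ and
$aH\subset gH\subset\overline{xH}$. Finally, $ca=a$ and $sa=0$, so
$$a^2=g(zc+ws)a=gza=za,$$
and therefore $a^n=z^{n-1}a=0$.
\end{proof}

\begin{theorem}[Shulman \cite{Shulman}]
Problem~\ref{problem} has a positive answer for all $A$, $J$ and $n$.
Thus the relations {\rm(\ref{rel})} have a projective universal
$C^*$-algebra.
\end{theorem}

\begin{proof}
Let $x\in A$ be any preimage of $b$. Represent the separable algebra
$B=C^*(x)$ faithfully on a Hilbert space $H$, and put $I=B\cap J$.
Then $B\subset M$ and $x^n\in I$. The $*$-homomorphism $B/I\to A/J$ is
injective, hence isometric, so
$\|\dot x\|=\operatorname{dist}(x,I)=\|b\|\le1$.
Theorem~\ref{induction} gives $a\in x+I\subset B\subset A$ with
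$a^n=0$ and $\|a\|\le1$. Since $I\subset J$, it is a preimage of $b$.

If a $*$-homomorphism from the universal $C^*$-algebra to $A/J$ sends
the generator to $b$, then the $*$-homomorphism sending the generator
to $a$ lifts it.
\end{proof}

\end{document}
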